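\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{paralist,amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\operatorname{del}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\kk}{\mathbb K}

\title{Skeleton Chordality via Almost Shifted Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benedetti and Pavelka that relates the chordality of a simplicial complex $\Delta$ to its Alexander dual $\Delta^\vee$. Call a complex \emph{almost shifted} if, in any face, any vertex can be traded for every smaller non-member, with at most one exception. We show:
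\begin{compactenum}[\rm (1)]
\item $\Delta$ skeleton-E-chordal $\Rightarrow$ $\Delta^\vee$ almost shifted $\Rightarrow$ $\Delta^\vee$ vertex-decomposable $\Rightarrow$ $\Delta$ skeleton-clique-chordal. For subflag complexes, the four properties coincide.\\
(The proofs use only the definitions.)
\item The last implication needs only that $\Delta^\vee$ be sequentially Cohen--Macaulay.\\
(A count of facets replaces the theorems of Fr\"oberg and Eagon--Reiner.)
\item $\Delta$ underclosed $\Rightarrow$ $\Delta^\vee$ almost shifted, hence vertex-decomposable.
\end{compactenum}
\end{abstract}

\section{Introduction}

A graph is \emph{chordal} if it has no induced cycle of length four or more. By work of Dirac \cite{Dir61} and Fulkerson--Gross \cite{FG65}, this happens exactly when its vertices can be ordered so that the smaller neighbors of each vertex are pairwise adjacent. In 1990, Fr\"oberg \cite{Fro90} tied chordality to linear resolutions. In 1998, Eagon and Reiner \cite{ER98} recast and sharpened his result:

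\begin{quote}\emph{A graph is chordal $\Leftrightarrow$ the Alexander dual of its clique complex is Cohen--Macaulay $\Leftrightarrow$ that dual is vertex-decomposable.}\end{quote}

Emtander \cite{Emt10} and Woodroofe \cite{Woo11} then found chordality conditions in higher dimensions that control one pure skeleton of the dual. In the other direction, Nikseresht \cite{Nik19} and Bigdeli--Faridi \cite{BF20} derived forms of chordality from a vertex-decomposable dual. In 2026, Benedetti and Pavelka imposed Emtander's condition on faces of all sizes, and reached the whole dual. The first of their main theorems, which is the subject of this note, reads as follows.

\begin{mainthm}[{\cite[Main Theorem 1]{BP26}; here Theorems \ref{thm:forward} \& \ref{thm:back}}]
Let $\Delta$ be a simplicial complex, pure or not.
\begin{compactenum}[\rm (i)]
\item $\Delta$ skeleton-E-chordal $\Longrightarrow$ $\Delta^\vee$ vertex-decomposable.
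\item $\Delta^\vee$ vertex-decomposable $\Longrightarrow$ $\Delta$ skeleton-clique-chordal.
\item When $\Delta$ is subflag, the implication in {\rm (i)} is an equivalence.
\end{compactenum}
\end{mainthm}

They prove (ii) under the weaker assumption that $\Delta^\vee$ is sequentially Cohen--Macaulay. We recover this as well (Theorem \ref{thm:CM}).

Our starting point is a result of Bj\"orner and Wachs \cite[Section 11]{BW97}:

\begin{quote}\emph{Shifted complexes are vertex-decomposable.}\end{quote}

In a shifted complex, a vertex of a face may be traded for any smaller element outside the face. We observe that the Bj\"orner--Wachs argument survives if one of these trades is allowed to fail, and that duals of skeleton-E-chordal complexes are of this kind. Compared with the proof in \cite{BP26}, the only other one we know, there are three savings.

\begin{compactenum}[(1)]
\item In \cite{BP26}, part (i) is an induction that moves back and forth between $\Delta$ and $\Delta^\vee$. It needs the stability of skeleton-E-chordality under links and deletions, a lemma turning simplicial vertices into shedding vertices, and formulas for the duals of links and deletions. Here we take complements once, and then induct on a property whose stability is immediate.
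\item In \cite{BP26}, part (ii) is deduced from the theorems of Duval, Eagon--Reiner and Fr\"oberg; a second proof goes through homological Alexander duality. Here the Main Theorem is proved with no homology and no outside result.
\item The Cohen--Macaulay version comes down to the inequality $\binom m2-m<\binom{m-1}2$.
\end{compactenum}

The method also applies beyond skeleton-E-chordality: see Remark \ref{rem:strict} and Corollary \ref{cor:under}.

\section{Decomposability via vertex exchanges}

A \emph{complex} on a finite ground set $V$ is a family $\Gamma$ of subsets of $V$ that is closed under taking subsets. Its \emph{vertices} are the $v\in V$ with $\{v\}\in\Gamma$. We write $F+a$ for $F\cup\{a\}$ and $F-a$ for $F\setminus\{a\}$. The complexes $\emptyset$ and $\{\emptyset\}$ count as simplices. For $v\in V$, we regard
\[
\del(v,\Gamma)=\{F\subseteq V-v: F\in\Gamma\},\qquad
\link(v,\Gamma)=\{F\subseteq V-v: F+v\in\Gamma\}
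\]
as complexes on $V-v$.

\begin{definition}[Vertex-decomposable, \cite{BW97}]
A complex $\Gamma$ is \emph{vertex-decomposable} if it is a simplex, or if it has a vertex $v$ whose link and deletion are vertex-decomposable and which is \emph{shedding}:
\begin{equation}\tag{S}\label{S}
\text{for every face $F\ni v$ there is $a\in V\setminus F$ with $F-v+a\in\Gamma$.}
\end{equation}
\end{definition}

Condition \eqref{S} says that each face of the link lies strictly inside a face of the deletion. It is therefore the usual requirement that the link and the deletion share no facet.

\begin{definition}[Almost shifted]
A complex $\Gamma$ on a totally ordered ground set $V$ is \emph{almost shifted} if, for every face $F$ and all $a<b<c$ with $c\in F$ and $a,b\in V\setminus F$,
\begin{equation}\tag{A}\label{A}
F-c+a\in\Gamma\quad\text{or}\quad F-c+b\in\Gamma .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:AS}
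Almost shifted complexes are vertex-decomposable.
\end{theorem}

\begin{proof}
We induct on $|V|$. Let $\Gamma$ be almost shifted and not a simplex. For each $v\in V$, the deletion and the link of $v$ are almost shifted: apply \eqref{A} to $F$ and to $F+v$, respectively. So both are vertex-decomposable. If some $v$ is not a vertex, then $\Gamma=\del(v,\Gamma)$ and we are done. Otherwise, it suffices to find $v\in V$ satisfying \eqref{S}.
\begin{compactitem}
\item If $V-v\in\Gamma$ for some $v$, take this $v$. A face $F\ni v$ misses some $a$, since $\Gamma$ is not a simplex. Then $F-v+a\subseteq V-v$ is a face.
\item If not, every face misses at least two elements. Take $v=\max V$. A face $F\ni v$ misses some $a<b<v$, and \eqref{A} gives \eqref{S}. \qedhere
\end{compactitem}
\end{proof}

\begin{remark}
One exception is the most we can allow. The two disjoint edges $12,34$ have no shedding vertex, and yet each edge misses only two elements.
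\end{remark}

\section{Chordality via the dual complex}

From now on $\Delta$ is a complex with vertex set $V$, and $G$ is its $1$-skeleton. The \emph{Alexander dual} of $\Delta$ is the complex $\Delta^\vee=\{F\subseteq V: V\setminus F\notin\Delta\}$ on the ground set $V$. Given an order on $V$, we call two distinct faces of $\Delta$ \emph{companions} if they have equal size and equal maximum.

\begin{definition}[\cite{BP26}]
The complex $\Delta$ is
\begin{compactitem}
\item \emph{skeleton-E-chordal}, if $V$ can be ordered so that, for all companions $f,g$, every subset of $f\cup g$ of size $|f|$ is a face;
\item \emph{skeleton-clique-chordal}, if $V$ can be ordered so that, for all companions $f,g$, the set $f\cup g$ is a clique of $G$;
\item \emph{subflag}, if every clique of $G$ with at most $\dim\Delta+1$ vertices is a face.
\end{compactitem}
\end{definition}

\subsection{From labelings to exchanges}

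\begin{theorem}\label{thm:forward}
If $\Delta$ is skeleton-E-chordal, then $\Delta^\vee$ is almost shifted for the same order. In particular, $\Delta^\vee$ is vertex-decomposable.
\end{theorem}

\begin{proof}
Take $F\subseteq V$ and $a<b<c$ with $c\in F$ and $a,b\notin F$. Put $\sigma=V\setminus(F+a+b)$. The complements of $F-c+b$, $F-c+a$ and $F$ are $\sigma+a+c$, $\sigma+b+c$ and $\sigma+a+b$. So \eqref{A} for $\Delta^\vee$ is the contrapositive of
\begin{equation}\tag{P}\label{P}
\sigma+a+c\in\Delta\ \text{ and }\ \sigma+b+c\in\Delta\quad\Longrightarrow\quad\sigma+a+b\in\Delta .
\end{equation}
The two faces on the left are companions, because both have maximum $\max(\sigma+c)$. The set on the right has their size and lies in their union. Hence \eqref{P} holds, and Theorem \ref{thm:AS} applies.
\end{proof}

This proves part (i) of the Main Theorem. As in \cite[Section 6.1]{BP26}, the dual may be taken in a larger ground set: order the new elements arbitrarily, and the proof is unchanged.

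\begin{remark}\label{rem:strict}
For $\sigma=\emptyset$, condition \eqref{P} is the Fulkerson--Gross condition on $G$. Thus $\Delta^\vee$ is almost shifted precisely when a single order witnesses the chordality of the $1$-skeleta of all links of $\Delta$. Two examples from \cite{BP26} show that this lies strictly between the hypothesis and the conclusion of (i).
\begin{compactitem}
\item The dual of $\Delta=123,124,134$ is the single vertex $1$, which is almost shifted. But in any order, the largest vertex of $\Delta$ lies in two triangles, so skeleton-E-chordality would force all four triangles to be present.
\item The $5$-cycle is vertex-decomposable. In any order, \eqref{A} fails when $F$ is an edge through the largest vertex $c$, and $a,b$ are the two non-neighbors of its other endpoint.
\end{compactitem}
\end{remark}

Recall from \cite{BSV22,BP26} that $\Delta$ is \emph{underclosed} if, for some order and for every facet $P$, each set with the size and minimum of $P$ that is componentwise at most $P$ is a face.

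\begin{corollary}\label{cor:under}
If $\Delta$ is underclosed, then $\Delta^\vee$ is almost shifted, hence vertex-decomposable.
\end{corollary}

\begin{proof}
We check \eqref{P}. Let $P$ be a facet containing $\sigma+a+c$. If $b\in P$, then $\sigma+a+b\subseteq P$. If $b\notin P$, then $P-c+b$ is a face, since $\min P\le a<b<c$. This face contains $\sigma+a+b$.
\end{proof}

Dochtermann, Goeckner and Pavelka \cite[Corollary 4.13]{DGP26} proved vertex-decomposability for one pure skeleton of $\Delta^\vee$, when $\Delta$ is pure and underclosed. Corollary \ref{cor:under} covers the entire dual, and does not need purity.

\subsection{From shedding vertices to labelings}

Call an order on $V$ \emph{perfect} if the smaller neighbors of each vertex form a clique of $G$. The following observation also appears in \cite{BP26}.

\begin{lemma}\label{lem:perfect}
If $G$ has a perfect order, then $\Delta$ is skeleton-clique-chordal. If moreover $\Delta$ is subflag, then it is skeleton-E-chordal.
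\end{lemma}

\begin{proof}
Let $f,g$ be companions with maximum $c$. Every other element of $f\cup g$ is a smaller neighbor of $c$, so $f\cup g$ is a clique. In a subflag complex, its subsets of size $|f|\le\dim\Delta+1$ are faces.
\end{proof}

\begin{theorem}\label{thm:back}
If $\Delta^\vee$ is vertex-decomposable, then $G$ has a perfect order. Hence $\Delta$ is skeleton-clique-chordal, and it is skeleton-E-chordal if it is subflag.
\end{theorem}

\begin{proof}
We induct on $|V|$. The complement of a non-edge of $G$ is a facet of $\Delta^\vee$. So if $\Delta^\vee$ is a simplex, $G$ has at most one non-edge. Any order in which that non-edge, if present, contains the largest vertex is perfect.

Otherwise, let $v$ be a shedding vertex of $\Delta^\vee$ with vertex-decomposable link. By definition, this link is the dual of $\del(v,\Delta)$ in $V-v$. So $G-v$ has a perfect order, and we append $v$ as the largest element. Let $a,b\in V-v$ be distinct and non-adjacent. Applying \eqref{S} to the face $V\setminus\{a,b\}$ of $\Delta^\vee$, we find that $V\setminus\{v,b\}$ or $V\setminus\{v,a\}$ lies in $\Delta^\vee$. That is, $a$ and $b$ are not both neighbors of $v$. So the order is perfect, and Lemma \ref{lem:perfect} gives the rest.
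\end{proof}

The Main Theorem is now proved. Let us record which ideas come from earlier work.

\begin{itemize}
\item \textbf{Bj\"orner--Wachs} \cite[Section 11]{BW97}. The proof of Theorem \ref{thm:AS} is the standard one for shifted complexes, plus the case of a face that misses only one element. A different vertex-decomposable generalization of shifted complexes is studied by Braun, Browder and Klee \cite{BBK11}. We have not found condition \eqref{A} in the literature.
\item \textbf{Woodroofe} \cite[Section 6]{Woo11} and \textbf{Benedetti--Pavelka} \cite[Section 6.1]{BP26}. Both shed a simplicial vertex from the dual, and the second case in the proof of Theorem \ref{thm:AS} is a form of this step.
\item \textbf{Nikseresht} \cite{Nik19}. The fact that a shedding vertex of the dual is simplicial in $G$ is the graph case of Nikseresht's argument, as presented in \cite[Section 6.2]{BP26}. Moradi and Khosh-Ahang \cite{MK16} give a related translation in terms of ideals.
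\end{itemize}

\subsection{From Cohen--Macaulayness to chords}

It remains to weaken the hypothesis of Theorem \ref{thm:back}. Fix a field $\kk$. We use the standard topological form of the definitions, which agrees with the algebraic one by \cite{Rei76} and \cite[Theorem 3.3]{Duv96}.

\begin{definition}
A complex is
\begin{compactitem}
\item \emph{Cohen--Macaulay} over $\kk$, if the link $K$ of every face, including $\emptyset$, has $\widetilde H_i(K;\kk)=0$ for all $i<\dim K$;
\item \emph{sequentially Cohen--Macaulay} over $\kk$, if for every $t$ the subcomplex generated by its $t$-dimensional faces is Cohen--Macaulay over $\kk$.
\end{compactitem}
\end{definition}

\begin{theorem}\label{thm:CM}
If $\Delta^\vee$ is sequentially Cohen--Macaulay over some field $\kk$, then $G$ is chordal. Hence $\Delta$ is skeleton-clique-chordal.
\end{theorem}

\begin{proof}
Suppose $W\subseteq V$ induces a cycle of length $m\ge4$ in $G$. The faces of $\Delta^\vee$ of size $|V|-2$ are the complements of the non-edges of $G$, and they generate a Cohen--Macaulay complex. Let $K$ be the link of $V\setminus W$ in that complex. The facets of $K$ are the sets $W\setminus e$, where $e\subseteq W$ is a non-edge. So $K$ has dimension $m-3$, has $\binom m2-m$ facets, and satisfies $\widetilde H_{m-4}(K;\kk)=0$.

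Any three vertices of $W$ include a non-edge, so every subset of $W$ of size $m-3$ is a face of $K$. Fix $w\in W$, and let $\tau$ range over the $\binom{m-1}2$ subsets of $W$ of size $m-2$ that contain $w$. The boundaries $\partial\tau$ are reduced $(m-4)$-cycles of $K$. They are linearly independent, because $\tau-w$ occurs in $\partial\tau$ and in none of the others. All of them are boundaries in $K$, so $K$ has at least $\binom{m-1}2$ facets. This is a contradiction, since $\binom m2-m=\binom{m-1}2-1$.

So $G$ is chordal. Every chordal graph has a perfect order \cite{FG65}, and Lemma \ref{lem:perfect} applies.
\end{proof}

That the dual of a cycle of length at least four is not Cohen--Macaulay goes back to \cite{Fro90,ER98}. The count above is a direct way to see it, using the familiar cone basis for the cycles of a simplex. We conclude with the list of equivalences from \cite[Section 6.2]{BP26}, to which we add item (b).

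\begin{corollary}
If $\Delta$ is subflag, and in particular if $\Delta$ is a graph, t.f.a.e.:
\begin{compactenum}[\rm (a)]
\item $\Delta$ is skeleton-E-chordal;
\item $\Delta^\vee$ is almost shifted for some order;
\item $\Delta^\vee$ is vertex-decomposable;
\item $\Delta^\vee$ is shellable;
\item $\Delta^\vee$ is sequentially Cohen--Macaulay over every field;
\item $\Delta^\vee$ is sequentially Cohen--Macaulay over some field;
\item $\Delta$ is skeleton-clique-chordal.
\end{compactenum}
\end{corollary}

\begin{proof}
Theorems \ref{thm:forward} and \ref{thm:AS} give (a) $\Rightarrow$ (b) $\Rightarrow$ (c). The implications (c) $\Rightarrow$ (d) $\Rightarrow$ (e) hold for all complexes, by \cite[Section 11]{BW97} and \cite[Section III.2]{Sta96}, and (e) $\Rightarrow$ (f) is trivial. Theorem \ref{thm:CM} gives (f) $\Rightarrow$ (g). Finally, (g) $\Rightarrow$ (a) because cliques of size at most $\dim\Delta+1$ are faces.
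\end{proof}

\end{document}
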